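\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ga}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\ha}{\mathfrak{h}}
\newcommand{\la}{\mathfrak{l}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\sa}{\mathfrak{s}}
\newcommand{\va}{\mathfrak{v}}
\newcommand{\ag}{\mathfrak{a}_{\mathfrak{g}}}
\newcommand{\Dg}{\mathcal{D}_{\mathfrak{g}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
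\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Higher dimensional current algebras]
{Central extensions of higher dimensional current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study central extensions of the current dg Lie algebras of Faonte,
Hennion and Kapranov, which are built from a finite-dimensional Lie algebra
$\ga$ and the derived functions on punctured affine $d$-space. No locality
is assumed of the cocycles. For $d=2$ and $\ga$ reductive all central
extensions are determined. If $\ga$ is simple, there are two
infinite-dimensional families besides the higher Kac-Moody extensions, and
one of them is not local. For every $d\ge2$ and every $\ga$ we prove that the
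higher Kac-Moody extensions are the only ones which extend to the semi-direct
sum with the polynomial vector fields. Invariance of the cohomology class
alone does not suffice. The method also classifies the central extensions of
the associated algebras of first order operators.
\end{abstract}
\maketitle

\section{Introduction}

Affine Kac-Moody algebras are unavoidable in two-dimensional field theory
because of a uniqueness theorem. For a simple Lie algebra $\ga$ with Killing
form $\kappa$, every two-cocycle of $\ga\otimes\C[z,z^{-1}]$ is cohomologous to
a multiple of
\[
(x\otimes a,\,y\otimes b)\mapsto\kappa(x,y)\Res(a\,\partial b),
\]
see Garland \cite{Ga}. (We write $\partial$ for the de Rham differential.)
More generally, Kassel \cite{Kas} showed that
$\HH_2(\ga\otimes B)=\Omega^1_B/\partial B$ for every commutative
$\C$-algebra $B$.

In $d\ge2$ variables a regular function on $\C^d\setminus\{0\}$ is a
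polynomial, and the polar parts move to the cohomology in degree $d-1$.
Faonte, Hennion and Kapranov \cite{FHK} therefore replace the Laurent
polynomials by a commutative dg algebra $\A$ representing
$R\Gamma(\C^d\setminus\{0\},\OO)$. The higher current algebra is the dg Lie
algebra $\gb=\ga\otimes\A$. For each element $\theta$ of the space
$\Inv^{d+1}(\ga)$ of invariant symmetric $(d+1)$-linear forms they define a
cocycle of total degree two,
\begin{equation}\label{E:FHK}
\gamma_\theta(x_0\otimes a_0,\ldots,x_d\otimes a_d)
=\theta(x_0,\ldots,x_d)\Res(a_0\,\partial a_1\cdots\partial a_d).
\end{equation}
The resulting central extensions are the {\it higher Kac-Moody algebras}.
They act on determinant bundles over derived moduli spaces of principal
bundles. It is proved in \cite{FHK} that $\Inv^{d+1}(\ga)$ embeds into
$\HH^2(\gb)$. This leaves the classification problem open: which other
central extensions exist, and what singles out the cocycles \eqref{E:FHK}?
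Kassel's theorem does not apply, because a cochain of degree two may now have
components with arbitrarily many arguments.

Our results are the following. Let $d=2$ and let $\ga$ be simple. Denote by
$\PP^\circ\subset\HH^1(\A)$ the space of polar parts without residue. We show
(Theorem~\ref{T:simple}) that
\begin{equation}\label{E:H2}
\HH_2(\gb)\ \cong\ \C[z_1,z_2]\ \oplus\ \Inv^3(\ga)^*\ \oplus\
\Lambda^2\PP^\circ .
\end{equation}
The three summands correspond to explicit cocycles with two, three and four
arguments. The last ones are not local. The formula extends to reductive
$\ga$ (Corollary~\ref{C:red}). It implies that for semisimple $\ga$ the
higher Kac-Moody classes are exactly the classes invariant under dilations.

Now let $d\ge2$ and the finite-dimensional Lie algebra $\ga$ be arbitrary.
The ordinary Lie algebra $\W$ of polynomial vector fields acts on $\gb$. We
prove (Theorem~\ref{T:inv}) that a class in $\HH^2(\gb)$ extends to
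$\W\ltimes\gb$ if and only if it contains a $\W$-invariant cocycle, and that
this holds if and only if it contains a cocycle \eqref{E:FHK}. It is not
enough to ask that $\W$ fix the class. There are counterexamples for
$\gl(2)$ in every dimension $d\ge2$, and for $\sln(3)$ in dimension four
(Proposition~\ref{P:extra}). Finally, for the semi-direct sum $\Dg$ of $\gb$
with the derived vector fields we obtain
$\HH^2(\Dg)\cong\Inv^{d+1}(\gl(d)\oplus\ga)$ (Theorem~\ref{T:diff}).

We work throughout with the polynomial version of $\A$ and with arbitrary
cochains. For $d\ge3$ we do not compute the whole of $\HH^2(\gb)$.

Two earlier classifications are close to ours. Gwilliam and Williams
\cite{GwW} consider the Dolbeault currents on $\C^d$. They recover
$\Inv^{d+1}(\ga)$ from cocycles which are assumed to be local and invariant
under translations and the unitary group. Gui and Williams
\cite{GuW1,GuW2} proved Kapranov's conjecture \cite{Kap} on central
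extensions of the derived Witt algebra of the punctured formal disk. They also
treated its semi-direct sum with the $\gl(n)$-valued currents. For $\ga=0$ and
$\ga=\gl(n)$, Theorem~\ref{T:diff} is the polynomial version of their result.
In those algebras the vector fields act by inner derivations and $\HH^2$ is
finite-dimensional. Neither is true for $\gb$, which is our main concern.

The filtration of cochains by their support on diagonals goes back to Gelfand
and Fuks, see \cite{Fu}. Hennion and Kapranov \cite{HK} carried it over to
affine varieties, using Deligne's extension by zero \cite{De}, and it is also
used in \cite{GuW2}. For $\gb$ this filtration is not exhaustive. We get
around this by adjoining an underived Lie algebra, $\W$ or
$\ga\otimes\C[z_1,\dots,z_d]$, and fixing the number of derived arguments. The
shape of \eqref{E:H2} is the one predicted for $\sln(\infty)$ by the
Loday-Quillen-Tsygan theorem \cite{LQ}. The third homology of ordinary
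current algebras is due to Cathelineau \cite{Ca}; we prove the local variant
that we need. For current algebras on curves, invariance under vector fields
and its relation to extending a cocycle by zero were studied by
Schlichenmaier \cite{Sch}.

Section~\ref{S:setup} introduces the algebras and the residue cocycles.
Section~\ref{S:local} contains the theorem which reduces all our questions to
neighbourhoods of diagonals. The current algebras are treated in
Section~\ref{S:KM} and the algebras $\Dg$ in Section~\ref{S:diff}. Examples
follow in Section~\ref{S:ex}. Two lemmas are proved in the appendix.

\section{The derived algebras of the punctured affine space}\label{S:setup}

\subsection{The geometric set-up}
Fix $d\ge2$. Let $X=\C^d$ and $\OO=\C[z_1,\ldots,z_d]$. Let $T$ be the span of
the $\partial_i=\partial/\partial z_i$, and $\W=\OO\otimes T$. The fields
$z_i\partial_j$ span $\gl(d)$, and $\aff=T\oplus\gl(d)$ is a subalgebra of $\W$.
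The {\it Jouanolou model} is the graded commutative algebra
\[
\A=\OO[u_1,\ldots,u_d,\dbar u_1,\ldots,\dbar u_d]\Big/
\Big(\sum z_iu_i-1,\ \sum z_i\,\dbar u_i\Big),\qquad \deg\dbar u_i=1,
\]
with its $\OO$-linear differential $\dbar$. By $\partial_iu_j=-u_iu_j$ the
$\partial_i$ extend to commuting derivations which commute with $\dbar$. We
use the following facts, see \cite[\S1]{FHK} and \cite[\S2]{GuW2}.
\begin{enumerate}
\item $\A$ lies in degrees $0,\ldots,d-1$ and is flat over $\OO$.
\item Its only non-zero cohomology spaces are $\HH^0(\A)=\OO$ and
\[
\PP:=\HH^{d-1}(\A)=(z_1\cdots z_d)^{-1}\C[z_1^{-1},\ldots,z_d^{-1}].
\]
In particular $\PP$ is free of rank one over $\C[\partial_1,\ldots,\partial_d]$.
\end{enumerate}
The {\it residue} is the projection $\A^{d-1}\to\PP/T\PP\cong\C$, extended by
zero to the other degrees. We regard it also as a linear form on
$\A\,dz_1\cdots dz_d$. It kills $\partial$-exact and $\dbar$-exact forms, and
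hence is $\W$-invariant.

Let $\A_{(n)}$ be the $n$-th tensor power of $\A$ over $\OO$, with
$\A_{(0)}=\OO$. The cohomology of the cone of $\OO\to\A$ is supported at the
origin, and the $z_i$ generate the unit ideal of $\A$. By flatness
$\A\to\A_{(2)}$ is a quasi-isomorphism. Hence so is the multiplication
$\A_{(n)}\to\A$ for all $n\ge1$.

For a finite-dimensional complex Lie algebra $\ga$ we put
\[
\gb=\ga\otimes\A,\qquad \ag=\W\ltimes(\ga\otimes\OO),\qquad
\Dg=\ag\otimes_\OO\A=(\A\otimes T)\ltimes\gb .
\]

\subsection{Cochains}
Let $\ha$ be a dg Lie algebra. An element of the graded exterior power
$\Lambda^r\ha$ of internal degree $j$ is a chain of {\it arity} $r$ and of
degree $r-j$. The differential is the sum of the Chevalley-Eilenberg
differential $\delta$ and of $\pm\dbar$. Koszul signs will be suppressed. A
$q$-cochain is any linear form on the chains of degree $q$. It has one
component in each arity, and infinitely many of these may be non-zero. Thus
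$\HH^q(\ha)=\HH_q(\ha)^*$. The space $\HH^2(\ha)$ classifies the central
extensions of $\ha$ by $\C$ as an $L_\infty$-algebra. We write $C(\ha)$ for the
cochain complex modulo the constants.

Two elementary lemmas will be used repeatedly. In the first, $K=\prod_{r\ge0}K_r$
is a complex whose differential does not decrease $r$. The {\it column} $K_r$
carries the part of the differential which preserves $r$.

\begin{lemma}\label{L:col}
(a) If $\HH^q(K_r)=0$ for all $r$, then $\HH^q(K)=0$.
\newline
(b) Suppose that $K_r$ is acyclic for $r<r_0$, and that $\HH^q(K_r)=0$ whenever
$q<r-a$. Put $q_0=r_0-a$. Then $\HH^q(K)=0$ for $q<q_0$, and
\[
\HH^{q_0}(K)=\ker\big(\HH^{q_0}(K_{r_0})\to\HH^{q_0+1}(K_{r_0+1})\big).
\]
\end{lemma}
\begin{proof}
For (a) construct a primitive column by column. In (b) we may replace $K$ by
$K_{\ge r_0}$. By (a), $K_{\ge r_0+i}$ has no cohomology below degree $q_0+i$.
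Use this for $i=0,1,2$ in the long exact sequences.
\end{proof}

\begin{lemma}\label{L:inner}
Let $\sa\subset\ha$ be a finite-dimensional subalgebra of $\dbar$-closed
elements of degree zero. Let $K$ be the quotient of two subcomplexes of the
cochains of $\ha$, both stable under contraction with $\sa$. Then the
hypercohomology of $\sa$ with values in $K$ is
$\HH(\sa;K)\cong\HH(\sa)\otimes\HH(K)$. In particular, if $\HH^q(\sa;K)=0$ for
$q<q_0$, the same holds for $K$, and the natural map
$\HH^{q_0}(\sa;K)\to\HH^{q_0}(K)$ is bijective.
\end{lemma}
\begin{proof}
The map $(s,x)\mapsto(s,s+x)$ is an isomorphism $\sa\ltimes\ha\to\sa\times\ha$.
On cochains it induces $\exp(\sum s^i\iota_{s_i})$, where $s_i$ and $s^i$ are
dual bases. This operator acts on $\Lambda\sa^*\otimes K$.
\end{proof}

\subsection{Residue cocycles}
Let $\theta\in\Inv^{k+1}(\ga)$ with $k\ge1$. Let $c$ be the identity map of
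$\gb$, viewed as an odd cochain. Then $\delta c=-\frac12[c,c]$ and
$\delta\partial c=-[c,\partial c]$. Invariance of $\theta$ gives
$\theta([c,c],\partial c^{\,k})=k\,\theta(c,[c,\partial c],\partial c^{\,k-1})$,
where exponents denote repeated arguments. Therefore
\begin{equation}\label{E:descent}
\delta\,\theta(c,\partial c^{\,k})=\tfrac12\,\theta([c,c],\partial c^{\,k})
=\tfrac{k}{2(k+2)}\,\partial\,\theta([c,c],c,\partial c^{\,k-1}).
\end{equation}
Fix $w\in\A^{d-1}$ with $\Res w=1$. For commuting $x,y\in\ga$ the chain
\begin{equation}\label{E:cycle}
\zeta(y,x)=(y\otimes w)\wedge(x\otimes z_1)\wedge\cdots\wedge(x\otimes z_d)
\end{equation}
is a cycle of degree two.

\begin{proposition}[cf.\ \cite{FHK}]\label{P:FHK}
For $\theta\in\Inv^{d+1}(\ga)$ the form $\gamma_\theta$ is a $\W$-invariant
two-cocycle of $\gb$. It is a coboundary only if $\theta=0$.
\end{proposition}
\begin{proof}
The properties of the residue show that $\gamma_\theta$ is alternating,
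$\dbar$-closed and $\W$-invariant. It is $\delta$-closed by \eqref{E:descent}.
Its value on $\zeta(x,x)$ is $\theta(x,\ldots,x)$.
\end{proof}

\section{Local cocycles}\label{S:local}

\subsection{The diagonal filtration}
All our Lie algebras $\ha$ are flat $\OO$-modules, and their brackets are
bidifferential operators of total order at most one. Hence $\ha^{\otimes r}$ is
a flat module over $\OO(X^r)$. Let $I_p\subset\OO(X^r)$ be the ideal of the set
$Y_p$ of tuples with at most $p$ distinct entries. Thus $I_0=(1)$, $I_1$ is the
ideal of the small diagonal, and $I_p=0$ for $p\ge r$.

\begin{definition}
A cochain belongs to $C_p(\ha)$ if, for every $r$, its component of arity $r$
vanishes on $I_p^N\ha^{\otimes r}$ for some $N$ depending on $r$. The cochains
in $C_1(\ha)$ are called {\it local}.
\end{definition}

The bracket of two arguments maps $I_p^{N+1}\ha^{\otimes(r+1)}$ to
$I_p^N\ha^{\otimes r}$. So we obtain subcomplexes
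$0=C_0\subset C_1\subset C_2\subset\cdots$ of $C=C(\ha)$.

We consider the algebra
\[
\ha=\va\ltimes(\la\otimes_\OO\A)
\]
in two situations. In each we also fix a subalgebra $\sa\subset\va$ and a
number $\mu$.
\begin{itemize}
\item[(I)] $\va=\W$, $\la$ is $\ga\otimes\OO$ or $\ag$, $\sa=\aff$, $\mu=d+1$.
\item[(II)] $d=2$, $\ga$ is simple, $\va=\la=\ga\otimes\OO$, $\sa=\ga$, $\mu=2$.
\end{itemize}
Put $e=\mu-d+1$, so that $e=2$ in (I) and $e=1$ in (II).

Let $F$ be a summand of $\ha^{\otimes r}$ with $n$ factors $\la\otimes_\OO\A$
and $r-n$ factors $\va$. Let $E$ be the tensor product of the corresponding
fibres $T$, $\ga$ or $T\oplus\ga$. Differences of coordinates generate $I_1$,
and so
\begin{equation}\label{E:gr}
I_1^sF/I_1^{s+1}F\cong V_s\otimes\A_{(n)},\qquad
V_s=\Sym^s(T^*\otimes\C^{r-1})\otimes E .
\end{equation}
This is an isomorphism of complexes of $\sa$-modules. In (I) the translations
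act trivially on $V_s$. In (II) the algebra $\ga$ acts only on $E$.

\subsection{Multilocal forms}
Consider the complex of linear forms on $(\Lambda^{\ge1}\ha)^{\otimes p}$. It
is a quotient of the cochain complex of $\ha^p$. A component of such a form
has $p$ non-empty groups of arguments, of sizes $r_1,\ldots,r_p$. Put
$r=\sum r_i$. Let $J\subset\OO(X^r)$ be the ideal of the locus where the points
within each group coincide. This locus is a copy of $X^p$. Let $J'\supset J$
be the preimage of $I_{p-1}\subset\OO(X^p)$. We denote by $M_p$ the subcomplex
of forms each of whose components vanishes on some $J^N\ha^{\otimes r}$. The
subcomplex $M'_p\subset M_p$ is defined in the same way with $J'$. Note that
$M_1=C_1$ and $M_1'=0$.

\begin{lemma}\label{L:prod}
The dual of the iterated coproduct of $\Lambda\ha$ induces an isomorphism of
complexes $(M_p/M_p')^{\mathfrak S_p}\to C_p/C_{p-1}$. This also holds for
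$\gb$ in place of $\ha$.
\end{lemma}

\begin{lemma}\label{L:amp}
In situation (I) or (II), let $K$ be the column of $M_p/M'_p$ of arity
$(r_1,\ldots,r_p)$. Then $\HH^q(\sa^p;K)=0$ for $q<r-p(d-1)$. If $r_i<\mu$ for
some $i$, then $\HH^q(\sa^p;K)=0$ for all $q$.
\end{lemma}

Both lemmas are proved in the appendix. The proofs remain valid if the
bracket of the ideal $\la\otimes_\OO\A$ is replaced by zero.

\begin{theorem}\label{T:local}
In situation (I) or (II) we have $\HH^q(C/C_p)=0$ for all $p\ge0$ and
$q<(p+1)e$.
\end{theorem}
\begin{proof}
Filter the cochains by the number $n$ of arguments taken from
$\la\otimes_\OO\A$. The differential does not decrease $n$. The part which
preserves $n$ is obtained by making this ideal abelian. By
Lemma~\ref{L:col}(a) we may therefore assume that it is abelian, and prove the
claim for each of the direct factors $(C/C_p)^{(n)}$.

By Lemmas~\ref{L:amp} and~\ref{L:col}(a), $\HH^q(\sa^k;M_k/M'_k)$ vanishes for
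$q<k\mu-k(d-1)=ke$. Adding a point to a group only enlarges $J$ and $J'$. Hence
$M_k$ and $M'_k$ are stable under contraction with $\sa^k$.
Lemmas~\ref{L:inner} and~\ref{L:prod} now give $\HH^q(C_k/C_{k-1})=0$ for
$q<ke$.

For fixed $n$, a chain of degree $q$ has arity at most $q+n(d-1)$. So $C^{(n)}$
is the union of the $C_k^{(n)}$. The claim follows by using the above
vanishing for all $k>p$.
\end{proof}

\section{Higher Kac-Moody algebras}\label{S:KM}

\subsection{$\W$-invariant cocycles}
In this subsection we are in situation (I). Let $\ma=\W\ltimes\la$ be the
underived counterpart of $\ha$. Consider $r$-linear differential operators
$\ma^{\otimes r}\to\Omega^d_\OO$ with constant coefficients, modulo those of the
form $\partial\circ\Phi$ with $\Phi$ of constant coefficients. The symbol of an
operator is a polynomial in $r$ covectors $\xi_1,\ldots,\xi_r$. Its class is
given by the restriction of the symbol to $\sum\xi_i=0$. Thus the classes of
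order $s$ form the dual spaces of the spaces $V_s$ in \eqref{E:gr}.

Let $\I^r(\ma)$ be the space of alternating $\gl(d)$-invariant classes. These
spaces form a complex under $\delta$. The classes which vanish on the
subalgebra $\W$ form a subcomplex $\I_+$. An operator $\Psi$ with constant
coefficients can also be applied to arguments with coefficients in $\A$. We
obtain a local, $\aff$-invariant and $\dbar$-closed cochain
\[
\rho(\Psi)=\Res\circ\,\Psi
\]
of $\ha$, of degree $r-d+1$. The map $\rho$ commutes with $\delta$.

\begin{proposition}\label{P:rho}
The map $\rho$ induces an isomorphism
\[
\ker(\delta:\I_+^{d+1}\to\I_+^{d+2})\longrightarrow\HH^2(\ha).
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{T:local}, $\HH^2(\ha)=\HH^2(C_1)$. Let $K_r$ be the column of
arity $r$ of $C_1$. Filter it by the subcomplexes of forms vanishing on
$I_1^{s+1}\ha^{\otimes r}$. By \eqref{E:gr} the successive quotients have no
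cohomology below degree $r-d+1$. Therefore
\[
\HH^{r-d+1}(\aff;K_r)=(Z^r)^{\aff},\qquad\text{where } Z^r=\HH^{r-d+1}(K_r).
\]
For the same reason $Z^r$ has an exhaustive filtration whose $s$-th quotient
embeds into the alternating part of $\bigoplus(V_s\otimes\PP)^*$. Here the sum
runs over the summands $F$ with $n\ge1$.

Since $\PP/T\PP\cong\Lambda^dT$, the $\aff$-invariant elements of
$(V_s\otimes\PP)^*$ are the forms $\psi\otimes\Res$ with
$\psi\in\Hom_{\gl(d)}(V_s,\Lambda^dT^*)$. If $\Psi\in\I^r_+$ has order $s$ and
symbol $\psi$, then $\rho(\Psi)$ lies in the $s$-th step of the filtration, and
its image in the quotient is $\psi\otimes\Res$. Induction on $s$ shows that
$\rho:\I^r_+\to(Z^r)^{\aff}$ is bijective.

By Lemma~\ref{L:amp} we can apply Lemma~\ref{L:col}(b), with $r_0=d+1$ and
$a=d-1$, to the complex computing $\HH(\aff;C_1)$. This cohomology vanishes
below degree two, and in degree two it is the kernel in the statement.
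Lemma~\ref{L:inner} identifies it with $\HH^2(C_1)$.
\end{proof}

\begin{theorem}\label{T:inv}
Let $d\ge2$ and let $\ga$ be a finite-dimensional Lie algebra. For a class in
$\HH^2(\gb)$ the following are equivalent.
\newline
(a) It contains $\gamma_\theta$ for some $\theta\in\Inv^{d+1}(\ga)$.
\newline
(b) It contains a $\W$-invariant cocycle.
\newline
(c) It is the restriction of a class in $\HH^2(\W\ltimes\gb)$.
\newline
The form $\theta$ is then unique.
\end{theorem}
\begin{proof}
Uniqueness and (a)$\Rightarrow$(b) are Proposition~\ref{P:FHK}. Extend a
cocycle $\gamma$ of $\gb$ by zero whenever an argument lies in $\W$. As in the
case of curves \cite{Sch}, the only new cocycle condition is the one with
exactly one vector field, and it says that $\gamma$ is $\W$-invariant. This
gives (b)$\Rightarrow$(c).

Assume (c). By Proposition~\ref{P:rho} the class contains $\Res\circ\,\Psi$,
where $\Psi$ is the restriction to $\ga\otimes\OO$ of a cocycle in
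$\I^{d+1}_+$. On $\xi_0+\cdots+\xi_d=0$ the symbol of $\Psi$ is a polynomial in
$\xi_1,\ldots,\xi_d$ which transforms by the determinant. Hence it equals
$\theta(x_0,\ldots,x_d)\det(\xi_1,\ldots,\xi_d)$ for a multilinear form $\theta$
on $\ga$. On $\sum\xi_i=0$ the determinant is alternating in all $d+1$
covectors, so $\theta$ is symmetric. The determinant vanishes if one covector
is zero, so $\iota_y\Psi=0$ for every constant $y\in\ga$. Then
$y\cdot\Psi=\iota_y\delta\Psi+\delta\iota_y\Psi=0$, and $\theta$ is invariant.
Thus $\Res\circ\,\Psi=\gamma_\theta$.
\end{proof}

\subsection{Cocycles for the simple case in dimension two}
Let now $d=2$ and let $\ga$ be simple. Put
$\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$ and
$\PP^\circ=\ker(\Res:\PP\to\C)$. As $\PP$ is free of rank one over
$\C[\partial_1,\partial_2]$, the de Rham differential gives an exact sequence
\begin{equation}\label{E:Koszul}
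0\to\PP\to\PP\otimes_\OO\Omega^1_\OO\to\PP^\circ\to0 .
\end{equation}
By \eqref{E:descent} the $\A$-valued form $\kappa(x,y)\{a,b\}$ is
$\delta$-closed. It yields the following cocycles.
\begin{itemize}
\item For a linear form $\lambda$ on $\A^0$, the two-cocycle
\[
\gamma_\lambda(x\otimes a,y\otimes b)=\kappa(x,y)\,\lambda(\{a,b\}),
\qquad a,b\in\A^0 .
\]
\item The one-cocycle with values in $\PP^\circ$
\[
\chi(x\otimes a,y\otimes b)=\kappa(x,y)\,[\{a,b\}],\qquad\deg a+\deg b=1 .
\]
\item For an alternating bilinear form $\omega$ on $\PP^\circ$, the
two-cocycle $\gamma_\omega=\omega\circ(\chi\otimes\chi)\circ\Delta$, where
$\Delta$ is the coproduct of $\Lambda\gb$. It has four arguments.
\end{itemize}

\begin{theorem}\label{T:simple}
Let $d=2$ and let $\ga$ be simple.
\newline
(a) $\HH_q(\gb)=0$ for $q<0$, $\HH_0(\gb)=\C$, and $\chi$ induces
$\HH_1(\gb)\cong\PP^\circ$.
\newline
(b) Every two-cocycle of $\gb$ is cohomologous to a sum
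$\gamma_\lambda+\gamma_\theta+\gamma_\omega$ with $\theta\in\Inv^3(\ga)$. This
sum is a coboundary if and only if $\lambda|_\OO=0$, $\theta=0$ and $\omega=0$.
It is cohomologous to a local cocycle if and only if $\omega=0$.
\newline
(c) $\HH_2(\gb)\cong\OO\oplus\Inv^3(\ga)^*\oplus\Lambda^2\PP^\circ$.
\end{theorem}

The proof occupies the rest of this subsection. We may always pass to the
invariants under the constants $\ga$, or under $\ga\times\ga$ in the case of
$M_2$ and $M_2'$. Indeed, the Casimir operator is null-homotopic, and in each
arity it is invertible on the canonical complement of the invariants.
Invariant forms have at least two arguments in each group.

We start with ordinary current algebras. Let $B$ be one of the rings
\[
\OO,\qquad B_1=\OO[z_1^{-1}],\qquad B_2=\OO[z_2^{-1}],\qquad
B_{12}=\OO[(z_1z_2)^{-1}],
\]
and put $\HH^q_{loc}(B)=\HH^q(C_1(\ga\otimes B))$. The Killing form identifies
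the coinvariants $\Lambda^2(\ga\otimes B)_\ga$ with $\Lambda^2B$. Modulo
boundaries this space becomes
\begin{equation}\label{E:Kassel}
\Lambda^2B/\langle ab\wedge c+bc\wedge a+ca\wedge b\rangle
\cong\Omega^1_B/\partial B,\qquad a\wedge b\mapsto a\,\partial b,
\end{equation}
see \cite{Kas}. The map kills $I_1^2(B\otimes B)$. Hence
$\HH^2_{loc}(B)=(\Omega^1_B/\partial B)^*$.

\begin{lemma}\label{L:H3}
There is an injection, natural in $B$,
\[
\HH^3_{loc}(B)\longrightarrow\C\oplus
\Hom\big(\Omega^2_B/\partial\Omega^1_B,\Inv^3(\ga)\big).
\]
\end{lemma}
\begin{proof}
The invariant trilinear forms on $\ga$ are spanned by
$f(x,y,z)=\kappa([x,y],z)$ and, if $\ga=\sln(n)$ with $n\ge3$, by
$t(x,y,z)=\operatorname{tr}(xyz+xzy)$. An invariant local three-cocycle is
therefore $f\otimes\sigma+t\otimes\tau$, with $\sigma$ symmetric and $\tau$
alternating. The automorphism $x\mapsto-x^{\mathsf T}$ of $\sln(n)$ fixes $f$
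and changes the sign of $t$. So both summands are cocycles.

Let $\sln(2)\subset\sln(n)$ be the upper left corner, and
$h=\operatorname{diag}(1,1,-2,0,\ldots,0)$. For $v\in B$ the element
$h\otimes v$ centralizes $\sln(2)\otimes B$. Contracting $t\otimes\tau$ with
it gives a two-cocycle of $\sln(2)\otimes B$. Since $t(\cdot,\cdot,h)\neq0$ on
$\sln(2)$, we get
\[
\tau(a,bc,v)=\tau(ab,c,v)+\tau(ac,b,v).
\]
By antisymmetry the same rule holds in the third argument, and
$\tau(1,b,v)=-\tau(b,1,v)=0$. Hence $\tau(a,b,v)$ is a linear function of the
class of $a\,\partial b\,\partial v$ in $\Omega^2_B/\partial\Omega^1_B$.

The coboundaries of invariant two-cochains are the forms $f\otimes\sigma_\eta$,
where $\eta$ is alternating and
$\sigma_\eta(a,b,c)=\eta(ab,c)+\eta(bc,a)+\eta(ca,b)$. So
$(\sigma(1,1,1),t\otimes\tau)$ defines the required map. It remains to show
that $\sigma(1,1,1)=0$ implies $\sigma=\sigma_\eta$ with $\eta$ local.

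Evaluate the cocycle identity on
$x\otimes a,\ y\otimes b,\ y\otimes c,\ x\otimes v$, where $x,y$ are opposite
root vectors. This gives
\[
\sigma(ab,c,v)+\sigma(cv,a,b)=\sigma(ac,b,v)+\sigma(bv,a,c).
\]
Thus $(b,c)\mapsto\sigma(\cdot,b,c)$ is a symmetric Hochschild two-cocycle with
values in $B^*$. It defines a commutative square-zero extension of $B$, which
splits because $B$ is smooth. Hence there is a bilinear form $\psi$ with
\[
\sigma(a,b,c)=\psi(ab,c)+\psi(ac,b)-\psi(a,bc).
\]
Taking $c=z_i$ shows that $\psi(az_i,b)-\psi(a,z_ib)$ is local in $(a,b)$.
Hence $\psi$ is local. Its alternating part contributes a term $\sigma_\eta$,
so we may assume $\psi$ symmetric. Then the symmetry of $\sigma$ forces
$\psi(ac,b)=\psi(bc,a)$. So $\sigma(a,b,c)=\nu(abc)$ for a linear form $\nu$
with $\nu(1)=0$. The kernel of $\partial$ on $B$ is $\C$, and therefore
$\nu=\ell\circ\partial$ for a linear form $\ell$ on $\Omega^1_B$. Now
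$\eta(a,b)=\ell(b\,\partial a-a\,\partial b)$ is local and
$\sigma_\eta=\sigma$.
\end{proof}

Next we pass from these rings to $\A$. Let $L_r^N(\A)$ be the quotient of
$\Lambda^r(\ga\otimes\A)_\ga$ by the image of $I_1^N(\ga\otimes\A)^{\otimes r}$.
We use the same notation for other $\OO$-algebras. Put
$\A_S=\A\otimes_\OO B_S$ for $S=1,2,12$. The elements $z_1,z_2$ generate the
unit ideal of $\A$. Modulo $I_1^N$, inverting $z_i$ in one tensor factor inverts
it in all of them. Hence
\begin{equation}\label{E:Cech}
0\to L_r^N(\A)\to L_r^N(\A_1)\oplus L_r^N(\A_2)\to L_r^N(\A_{12})\to0
\end{equation}
is exact. The map $B_S\to\A_S$ is a quasi-isomorphism of bounded complexes of
flat $\OO$-modules. Hence $L_r^N(B_S)\to L_r^N(\A_S)$ is a quasi-isomorphism
too. All these maps commute with $\delta$.

\begin{proposition}\label{P:loc}
Every class in $\HH^2(C_1(\gb))$ is represented by a sum
$\gamma_\lambda+\gamma_\theta$. It is zero if and only if $\lambda|_\OO=0$ and
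$\theta=0$.
\end{proposition}
\begin{proof}
Dualizing \eqref{E:Cech} and using Lemma~\ref{L:col}(a) gives an exact sequence
\[
\HH^2_{loc}(B_{12})\to\bigoplus_{i=1,2}\HH^2_{loc}(B_i)\to\HH^2(C_1)
\xrightarrow{\ \beta\ }\HH^3_{loc}(B_{12})\to\bigoplus_{i=1,2}\HH^3_{loc}(B_i).
\]
The space $\Omega^2_{B_{12}}/\partial\Omega^1_{B_{12}}$ is one-dimensional. By
Lemma~\ref{L:H3} the image of $\beta$ has dimension at most $\dim\Inv^3(\ga)$.

Suppose that $\alpha_i\in\Omega^1_{B_i}$ satisfy $\alpha_1-\alpha_2=\partial b$
with $b\in B_{12}$. By \eqref{E:Koszul} the class of $b$ in
$\PP=B_{12}/(B_1+B_2)$ is zero. Write $b=b_1-b_2$ with $b_i\in B_i$. Then the
forms $\alpha_i-\partial b_i$ agree, and so they are polynomial. This proves
the exactness of
\[
\Omega^1_\OO/\partial\OO\to\bigoplus_{i=1,2}\Omega^1_{B_i}/\partial B_i
\to\Omega^1_{B_{12}}/\partial B_{12}.
\]
By the dual statement, a class in $\ker\beta$ whose restriction to
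$\ga\otimes\OO$ is zero vanishes. So the kernel of the restriction
$\HH^2(C_1)\to\HH^2_{loc}(\OO)$ has dimension at most $\dim\Inv^3(\ga)$. By
Proposition~\ref{P:FHK} it consists exactly of the classes of the
$\gamma_\theta$. Finally, $\partial$ identifies $\Omega^1_\OO/\partial\OO$ with
$\OO$, and $\gamma_\lambda$ restricts to
$\lambda|_\OO\in\OO^*=\HH^2_{loc}(\OO)$.
\end{proof}

\begin{proposition}\label{P:biloc}
For the Lie algebra $\gb$ the following hold.
\newline
(a) $\chi$ induces $(\PP^\circ)^*\cong\HH^1(C_1)$.
\newline
(b) $\omega\mapsto\gamma_\omega$ induces
$(\Lambda^2\PP^\circ)^*\cong\HH^2(C_2/C_1)$.
\end{proposition}
\begin{proof}
By \eqref{E:Cech} the cohomology of $L_r^N(\A)$ lies in degrees $0$ and $1$.
The space $Q_r^N=\HH^1(L_r^N(\A))$ is the cokernel of
$L_r^N(B_1)\oplus L_r^N(B_2)\to L_r^N(B_{12})$. By \eqref{E:Kassel} and
\eqref{E:Koszul}, $\chi$ therefore induces an isomorphism
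\begin{equation}\label{E:Q}
Q_2^N/\delta Q_3^N\cong(\PP\otimes_\OO\Omega^1_\OO)/\partial\PP\cong\PP^\circ
\qquad(N\ge2).
\end{equation}
Lemma~\ref{L:col}(b) with $r_0=2$ and $a=1$ gives (a).

For (b) we take $\ga\times\ga$-invariants throughout. By the K\"unneth formula
the cohomology of the column $(r_1,r_2)$ of $M_2$ starts in degree $r_1+r_2-2$,
where it is $\varinjlim_N(Q^N_{r_1}\otimes Q^N_{r_2})^*$. Apply
Lemma~\ref{L:col}(b) with $r_0=4$ and $a=2$. Together with \eqref{E:Q} it shows
that $\chi\otimes\chi$ induces
\[
(\PP^\circ\otimes\PP^\circ)^*\cong\HH^2(M_2).
\]

We claim that $\HH^2(M_2)=\HH^2(M_2/M_2')$. For $p=2$ we have $J'=I_1$. By
\eqref{E:gr}, Lemma~\ref{L:col}(b) applies to $M_2'$ with $r_0=4$ and $a=1$.
So $\HH^2(M_2')=0$, and $\HH^3(M_2')$ embeds into the third cohomology of the
column $(2,2)$. The claim amounts to the injectivity of
$\HH^3(M'_2)\to\HH^3(M_2)$. The column $(2,2)$ is a quotient complex in both
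cases, so it suffices to check injectivity there. By duality this follows if
\[
\HH^1(F)\longrightarrow\HH^1(F/I_1^NF),\qquad F=\gb^{\otimes4},
\]
is surjective for all $N$. On $\OO(X^4)$-modules killed by a power of $I_1$ the
functor $\HH^2(-\otimes F)$ vanishes, because $\A_{(4)}\simeq\A$. Hence
$\HH^1(-\otimes F)$ is right exact on them. By Nakayama's lemma for a nilpotent
ideal we may take $N=1$. In that case the map is
$\HH^1(\A^{\otimes4})\to\HH^1(\A)$ tensored with $\ga^{\otimes4}$, which is
onto. This proves the claim.

Since $\chi$ has odd degree, the $\mathfrak S_2$-invariant classes correspond
to the alternating forms. Now (b) follows from Lemma~\ref{L:prod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:simple}]
In situation (II) the inclusion $\gb\to\ha$ has the retraction
$(x,y)\mapsto x+y$. Both maps are $\OO$-linear homomorphisms. So
$C(\gb)/C_p(\gb)$ is a direct summand of $C(\ha)/C_p(\ha)$. By
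Theorem~\ref{T:local} it has no cohomology in degrees $\le p$. The cases
$p=0,1$ and Proposition~\ref{P:biloc}(a) give (a). The cases $p=1,2$ give an
exact sequence
\[
0\to\HH^2(C_1)\to\HH^2(\gb)\to\HH^2(C/C_1)=\HH^2(C_2/C_1).
\]
With Propositions~\ref{P:loc} and~\ref{P:biloc}(b) this proves (b). Choose a
linear projection $\A^0\to\OO$. The three families of cocycles then define a
map from $\HH_2(\gb)$ to the right hand side of (c). Its dual is bijective by
(b).
\end{proof}

\subsection{Cocycles for the reductive case in dimension two}
\begin{corollary}\label{C:red}
Let $d=2$.
\newline
(a) If $\ga$ is semisimple with $m$ simple summands, then
$\HH_1(\gb)\cong(\PP^\circ)^{\oplus m}$ and
\[
\HH_2(\gb)\cong\OO^{\oplus m}\oplus\Inv^3(\ga)^*\oplus
\Lambda^2\big((\PP^\circ)^{\oplus m}\big).
\]
A class in $\HH^2(\gb)$ is annihilated by the Euler field $\sum z_i\partial_i$
if and only if it contains some $\gamma_\theta$.
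\newline
(b) If $\ga=\ga_0\oplus\ga'$ with $\ga_0$ abelian and $\ga'$ semisimple, then
$\HH_2(\gb)$ is the tensor product of $\Sym(\ga_0\otimes\PP)$ with
\[
\Lambda^2(\ga_0\otimes\OO)\ \oplus\
\big(\ga_0\otimes\OO\otimes\HH_1(\overline{\ga'})\big)\ \oplus\
\HH_2(\overline{\ga'}).
\]
\end{corollary}
\begin{proof}
The homology of the abelian algebra $\ga_0\otimes\A$ is
$\Lambda(\ga_0\otimes\OO)\otimes\Sym(\ga_0\otimes\PP)$, with generators in
degrees one and zero. The formulas follow from Theorem~\ref{T:simple} and the
K\"unneth formula. The Euler field defines the grading of $\A$ in which $z_i$
has weight $1$ and $u_i$ has weight $-1$. Choose the projection $\A^0\to\OO$
homogeneous. Then the three summands in (a) have weights $\ge2$, $0$ and
$\le-2$ in $\HH_2(\gb)$.
\end{proof}

\section{Algebras of differential operators}\label{S:diff}

Let $d\ge2$ and $\ga$ be arbitrary again, and put $\mathfrak k=\gl(d)\oplus\ga$.
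For $a=(\sum v_i\partial_i,\varphi)\in\ag$ define
$j(a)=(-(\partial_kv_i)_{ik},\varphi)\in\mathfrak k\otimes\OO$. Differentiating
the bracket of two vector fields shows that
$a\mapsto(\sum v_i\partial_i,j(a))$ is a homomorphism
$\ag\to\W\ltimes(\mathfrak k\otimes\OO)$. For
$\theta\in\Inv^{d+1}(\mathfrak k)$ put
\[
\Psi_\theta(a_0,\ldots,a_d)
=\theta\big(j(a_0),\partial j(a_1),\ldots,\partial j(a_d)\big).
\]
This is the pull-back of a $\W$-invariant cocycle of $\mathfrak k\otimes\OO$
modulo $\partial$-exact operators, extended by zero. Hence it is a cocycle in
$\I^{d+1}(\ag)$, and $\Res\circ\,\Psi_\theta$ is a two-cocycle of $\Dg$.

Let $\widehat\ma$ denote the completion of $\ma$ at the origin and $\HH_c$ its
continuous cohomology. We use the following theorem of Khoroshkin \cite{Kh},
which is due to Gelfand and Fuks for $\ga=0$: the space $\HH_c(\widehat{\ag})$
is the cohomology of the Weil algebra of $\mathfrak k$ modulo the ideal
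generated by $\Sym^{d+1}\mathfrak k^*$. As the Weil algebra is acyclic, this
gives
\begin{equation}\label{E:Kh}
\HH_c^{2d+1}(\widehat{\ag})\cong\Inv^{d+1}(\mathfrak k).
\end{equation}

\begin{lemma}\label{L:formal}
Let $\ma$ be $\W$, $\ag$ or $\W\ltimes\ag$. Then $\HH^q_c(\widehat\ma)=0$ for
$0<q\le2d$, and $\HH^{2d+1}_c(\widehat\ma)$ is the space of cocycles in
$\I^{d+1}(\ma)$.
\end{lemma}
\begin{proof}
The continuous cochains of arity $r\ge1$ are the alternating symbols. The
translations act on symbols by multiplication with the components of
$\pm\sum\xi_i$, which form a regular sequence. By the Hochschild-Serre spectral
sequence, the cohomology of $\aff$ with values in this column is
$\HH^{\bullet-d}(\gl(d))\otimes\I^r(\ma)$. By \eqref{E:rows} below,
$\I^r(\ma)=0$ for $r\le d$. Apply Lemma~\ref{L:col}(b) with $r_0=d+1$ and
$a=-d$, and then Lemma~\ref{L:inner}.
\end{proof}

\begin{theorem}\label{T:diff}
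For every $d\ge2$ and every finite-dimensional Lie algebra $\ga$, the map
$\theta\mapsto\Res\circ\,\Psi_\theta$ induces an isomorphism
$\Inv^{d+1}(\gl(d)\oplus\ga)\cong\HH^2(\Dg)$.
\end{theorem}
\begin{proof}
Take $\la=\ag$ in situation (I). The homomorphism
$s:\ha\to\Dg$, $(x,y)\mapsto x+y$, has a section. So $s^*$ is injective on
cohomology. Let $\pi$ be the projection of $\ma=\W\ltimes\ag$ to $\W$. Then
$\I(\ma)=\I_+\oplus\pi^*\I(\W)$, and $\ma\cong\W\times\ag$. By
Proposition~\ref{P:rho}, Lemma~\ref{L:formal}, the K\"unneth formula and
\eqref{E:Kh},
\[
\dim\HH^2(\Dg)\le
\dim\HH_c^{2d+1}(\widehat\W\times\widehat{\ag})-\dim\HH_c^{2d+1}(\widehat\W)
=\dim\Inv^{d+1}(\mathfrak k).
\]
It remains to prove injectivity. The residue vanishes in internal degree
zero. Hence $s^*(\Res\circ\,\Psi_\theta)=\rho(\Psi')$, where
$\Psi'=s^*\Psi_\theta-\pi^*(\Psi_\theta|_\W)$ is a cocycle in $\I_+^{d+1}$. If
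the class is zero, then $\Psi'=0$ by Proposition~\ref{P:rho}. Restricting to
the ideal $\ag$ gives $\Psi_\theta=0$ in $\I^{d+1}(\ag)$. In terms of symbols,
\[
\theta(x_0-v_0\otimes\xi_0,\ldots,x_d-v_d\otimes\xi_d)=0
\]
for all $x_i\in\ga$ and $v_i\in T$, whenever $\sum\xi_i=0$. Any $d+1$ covectors
in general position can be rescaled so that their sum is zero, and the scalars
can be absorbed into the $v_i$. So the identity holds for all $\xi_i$. The
elements $x-v\otimes\xi$ span $\mathfrak k$, and therefore $\theta=0$.
\end{proof}

\section{Examples: $\sln(n)$ and $\gl(n)$}\label{S:ex}

For $\sln(n)$ the classes of Theorem~\ref{T:inv} have a basis indexed by the
partitions of $d+1$ into parts from $\{2,\ldots,n\}$. For $\gl(n)$ the parts are
taken from $\{1,\ldots,n\}$. In particular, for even $d$ no non-trivial central
extension of $\overline{\sln}(2)$ extends to $\W\ltimes\overline{\sln}(2)$.

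The next result shows that in Theorem~\ref{T:inv} invariance of a cocycle
cannot be weakened to invariance of its class.

\begin{proposition}\label{P:extra}
Let $\theta_i\in\Inv^{k_i}(\ga)$, $i=1,2$, with $k_i\ge1$ and $k_1+k_2=d+1$.
Assume that the corresponding polynomials are algebraically independent on an
abelian subalgebra $\mathfrak t\subset\ga$. Then $\HH^2(\gb)$ has a
$\W$-invariant class which contains no cocycle $\gamma_\theta$.
\end{proposition}
\begin{proof}
Let $N_1$ be the complex of $\partial$-closed $k_1$-forms with coefficients in
$\A$. Let $N_2$ be the complex of $(k_2-1)$-forms with coefficients in $\A$
modulo $\partial$-exact ones. By \eqref{E:descent}, or trivially if $k_i=1$,
the cochains $\theta_1(\partial c^{\,k_1})$ and $\theta_2(c,\partial c^{\,k_2-1})$
are $\W$-equivariant chain maps from $\Lambda\gb$ to $N_1[k_1]$ and $N_2[k_2]$.
Compose the coproduct with their tensor product, and project to one K\"unneth
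component. This gives $\W$-equivariant maps
\[
\HH_2(\gb)\longrightarrow\HH^0(N_1)\otimes\HH^{d-1}(N_2)\longrightarrow\C,
\]
the second one being $\alpha\otimes\beta\mapsto\Res(\alpha\beta)$. The
composite is a $\W$-invariant class.

Evaluate it on the cycle \eqref{E:cycle} with $x,y\in\mathfrak t$. Only the
terms of the coproduct with $y\otimes w$ in the second factor contribute. They
all give the same value, because the sign of the shuffle cancels the sign
from reordering the $dz_i$. The result is
$\theta_1(x,\ldots,x)\,\theta_2(y,x,\ldots,x)$ times a non-zero constant. On the
other hand $\gamma_\theta(\zeta(y,x))=\theta(y,x,\ldots,x)$. If the classes
agreed, the one-form $\theta_1\,d\theta_2$ on $\mathfrak t$ would be exact.
Then $d\theta_1\wedge d\theta_2=0$, contrary to the algebraic independence.
\end{proof}

The proposition applies to $\gl(n)$ for $n\ge2$ and all $d\ge2$, with the
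polynomials $\operatorname{tr}x$ and $\operatorname{tr}x^d$. It applies to
$\sln(n)$ for $n\ge3$ and $d=4$, with $\operatorname{tr}x^2$ and
$\operatorname{tr}x^3$. By Corollary~\ref{C:red} there is no such class when
$d=2$ and $\ga$ is semisimple.

\appendix
\section{Proof of Lemmas~\ref{L:prod} and~\ref{L:amp}}

Fix the total arity $r$. Put $R=\OO(X^r)$ and $F=\ha^{\otimes r}$. For an ideal
$\mathfrak b\subset R$ and a finitely generated $R$-module $G$ let
\[
G^\sharp=\varinjlim_k\,(\mathfrak b^kG\otimes_RF)^* .
\]
Since $F$ is flat, this is the space of linear forms on $G\otimes_RF$ modulo
those which vanish on some $\mathfrak b^k(G\otimes_RF)$. By flatness and the
Artin-Rees lemma the functor $G\mapsto G^\sharp$ is exact (compare \cite{De}).
It kills the modules supported on the zero set of $\mathfrak b$. Hence a map
which is bijective outside that set induces an isomorphism.

\begin{proof}[Proof of Lemma~\ref{L:prod}]
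The coproduct is a chain map, so we can work in a fixed arity $r$. Both sides
are zero for $r<p$. Let $r\ge p$ and take $\mathfrak b=I_{p-1}$. The part of
arity $r$ of $C_p/C_{p-1}$ is the alternating part of
$\varinjlim_N(R/I_p^N)^\sharp$.

For a partition $\pi$ of $\{1,\ldots,r\}$ into $p$ blocks, let $X_\pi\subset X^r$
be the corresponding diagonal and $J_\pi$ its ideal. The $X_\pi$ cover $Y_p$,
and two of them meet only inside $Y_{p-1}$. The ideal $J'_\pi$ has the zero set
$X_\pi\cap Y_{p-1}$. So the part of arity $r$ of $(M_p/M'_p)^{\mathfrak S_p}$ is
the alternating part of $\varinjlim_N\bigoplus_\pi(R/J_\pi^N)^\sharp$. Up to the
factor $p!$, the map in the lemma is induced by
\[
R/I_p^N\longrightarrow\bigoplus_\pi R/J_\pi^N .
\]
This map is bijective outside $Y_{p-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:amp}]
Take $\mathfrak b=J'$. As a complex of $\sa^p$-modules, $K$ is a direct summand
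of $\varinjlim_N(R/J^N)^\sharp$. The action of $\sa^p$ preserves each $J^sF$. So
this complex has an exhaustive increasing filtration with quotients
$(J^s/J^{s+1})^\sharp$, and it suffices to treat these. Apply \eqref{E:gr} to
each of the $p$ groups. It shows that they are finite direct sums of complexes
\[
\Hom\big(V^{(1)}\otimes\cdots\otimes V^{(p)},\mathcal M\big),\qquad
\mathcal M=\varinjlim_k\,(I_{p-1}^k\mathcal B)^*,
\]
where $\mathcal B=\A_{(n_1)}\otimes\cdots\otimes\A_{(n_p)}$ and
$I_{p-1}\subset\OO(X^p)$. Each $V^{(i)}$ is one of the spaces $V_s$ of
\eqref{E:gr} for the arity $r_i$.

The complex $\mathcal B$ is bounded and flat over $\OO(X^p)$. It is
quasi-isomorphic to a tensor product of $p$ factors $\A$ or $\OO$. Hence
$I_{p-1}^k\mathcal B$ has no cohomology in internal degrees above $p(d-1)$.
So the above complexes have no cohomology in total degrees below $r-p(d-1)$.
Taking cohomology of $\sa^p$ does not lower degrees. This proves the first
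assertion.

Now let $r_i<\mu$ and put $V=V^{(i)}$. It is enough to show that the cohomology
of the $i$-th copy of $\sa$ vanishes. In situation (II) we have $r_i=1$, so $V$
is $\ga$ or zero, and $\ga$ acts trivially on $\mathcal M$. The claim follows
from Whitehead's theorem $\HH(\ga;\ga^*)=0$.

In situation (I) we first note that
\begin{equation}\label{E:rows}
(V_s\otimes\Lambda^dT)^{\gl(d)}=0\qquad\text{in every arity } r\le d .
\end{equation}
Indeed, $E$ is a sum of modules $T^{\otimes j}$. Every Young diagram occurring
in $\Lambda^dT^*\otimes(T^*)^{\otimes j}$ has $d$ rows. By Cauchy's formula those
occurring in $\Sym(T^*\otimes\C^{r-1})$ have at most $r-1$ rows.

Let $D$ be the ring of differential operators on the $i$-th factor of $X^p$.
The terms of $\mathcal B^*$ are right $D$-modules. The forms killed by a power
of $I_{p-1}$ make up a submodule, with quotient $\mathcal M$. The algebra
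$\aff$ acts on $\mathcal M$ through $\aff\subset D$. Hence the cochain complex
of $\aff$ with values in $\Hom(V,\mathcal M)$ is $\Hom_D(G_\bullet,\mathcal M)$,
where
\[
G_\bullet=\Lambda^\bullet\aff\otimes V\otimes D
\]
is the chain complex of $\aff$ with values in $V\otimes D$. Now $D$ is free as
a left module over $\Sym T$. On $D/TD$ the element $z_k\partial_l$ acts by the
scalar $-\delta_{kl}$, as it does on $\Lambda^dT$. By the Hochschild-Serre
spectral sequence
\[
\HH_\bullet(G)=\HH_\bullet(\gl(d);V\otimes\Lambda^dT)\otimes D/TD .
\]
The module $V\otimes\Lambda^dT$ is semisimple, so this is zero by
\eqref{E:rows}. A bounded exact complex of free $D$-modules is contractible.
Hence $\Hom_D(G_\bullet,\mathcal M)$ is acyclic, which proves the second
assertion.
\end{proof}

\begin{thebibliography}{GuW2}

\bibitem[Ca]{Ca} J.-L. Cathelineau, \emph{Homologie de degr\'e trois
d'alg\`ebres de Lie simples d\'eploy\'ees \'etendues \`a une alg\`ebre
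commutative}, Enseign. Math. (2) \textbf{33} (1987), 159--173.

\bibitem[De]{De} P. Deligne, \emph{Cohomologie \`a support propre et
construction du foncteur $f^!$}, appendix to R. Hartshorne, Residues and
Duality, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[FHK]{FHK} G. Faonte, B. Hennion, and M. Kapranov, \emph{Higher
Kac-Moody algebras and moduli spaces of $G$-bundles}, Adv. Math. \textbf{346}
(2019), 389--466.

\bibitem[Fu]{Fu} D. B. Fuks, \emph{Cohomology of infinite-dimensional Lie
algebras}, Consultants Bureau, New York, 1986.

\bibitem[Ga]{Ga} H. Garland, \emph{The arithmetic theory of loop groups},
Publ. Math. IH\'ES \textbf{52} (1980), 5--136.

\bibitem[GuW1]{GuW1} Z. Gui and B. R. Williams, \emph{Two-dimensional Virasoro
algebras}, arXiv:2605.10549.

\bibitem[GuW2]{GuW2} Z. Gui and B. R. Williams, \emph{Higher-dimensional
Virasoro algebras}, arXiv:2608.04965.

\bibitem[GwW]{GwW} O. Gwilliam and B. R. Williams, \emph{Higher Kac-Moody
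algebras and symmetries of holomorphic field theories}, arXiv:1810.06534.

\bibitem[HK]{HK} B. Hennion and M. Kapranov, \emph{Gelfand-Fuchs cohomology in
algebraic geometry and factorization algebras}, J. Amer. Math. Soc.
\textbf{36} (2023), 311--396.

\bibitem[Kap]{Kap} M. Kapranov, \emph{Infinite-dimensional (dg) Lie algebras
and factorization algebras in algebraic geometry}, Japan. J. Math. \textbf{16}
(2021), 49--80.

\bibitem[Kas]{Kas} C. Kassel, \emph{K\"ahler differentials and coverings of
complex simple Lie algebras extended over a commutative algebra}, J. Pure
Appl. Algebra \textbf{34} (1984), 265--275.

\bibitem[Kh]{Kh} A. Khoroshkin, \emph{Lie algebra of formal vector fields
extended by formal $\ga$-valued functions}, J. Math. Sci. (N.Y.) \textbf{143}
(2007), 2816--2830.

\bibitem[LQ]{LQ} J.-L. Loday and D. Quillen, \emph{Cyclic homology and the Lie
algebra homology of matrices}, Comment. Math. Helv. \textbf{59} (1984),
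565--591.

\bibitem[Sch]{Sch} M. Schlichenmaier, \emph{Higher genus affine algebras of
Krichever-Novikov type}, Moscow Math. J. \textbf{3} (2003), 1395--1427.

\end{thebibliography}
\end{document}
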